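# Singularities of Tan's two-body contact at the superfluid transition of a planar Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contact of a uniform planar Bose gas has been measured and computed across the Berezinskii–Kosterlitz–Thouless (BKT) transition, and it shows no trace of that transition. Here we extend its determination to slowly varying gases and find that the first correction to the uniform value is singular. We obtain the singular terms in closed form in the normal, critical and superfluid regimes, for arbitrary interaction strength. On the normal side, the gradient coefficient of the contact diverges as the inverse cube of the distance to the transition, with an amplitude fixed by the superfluid density on the other side. We also derive an exact sum rule for the static response of the pressure operator, whose $q^2$ coefficient jumps by $k_{\rm B}T/48\pi$. At weak coupling, the same jump appears in a combination of the contact and the density alone.

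---

Tan's contact is the thermodynamic variable conjugate to the scattering length $a$ [1]. It measures the probability of finding two atoms close together. Near a phase transition with power-law singularities, it inherits the critical exponents of the free energy [2]. At a BKT transition the free energy has only an essential singularity, so one expects the contact to be blind to the onset of superfluidity.

Existing results support this expectation. Zou *et al.* measured the contact of a uniform planar $^{87}$Rb gas by Ramsey interferometry and found it continuous at the critical point [3]. They called for a theory of the critical region, noting that the usual phase-only description ignores density fluctuations. Rançon and Dupuis reproduced the data with the functional renormalization group and saw no sign of the transition [4]. That method has since been refined and extended to strong coupling [5]. All these studies concern the uniform gas.

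Here we determine the singular part of the contact at the next order, when the gas varies slowly in space. The long-distance theory of the phase and its vortices fixes this part exactly, because changing $a$ changes the stiffness and the vortex fugacity. No expansion in the interaction strength is needed, and excited transverse states are allowed.

## Results

***The contact of a non-uniform gas.*** We set $\hbar=m=k_{\rm B}=1$. Let $W$ be the logarithm of the grand partition function at temperature $T$, with a chemical potential $\mu(\mathbf r)$ and a scattering length $a(\mathbf r)$ that depend on the position in the plane. The contact per unit area is

$$
\mathcal C(\mathbf r)=-8\pi a^2T\,\frac{\delta W}{\delta a(\mathbf r)} .\tag{1}
$$

In a uniform gas, its integral is the quantity $C$ of Ref. [3]. For $A,B\in\{\mu,a\}$ we define

$$
G_{AB}(\mathbf r)=\frac{\delta^2W}{\delta A(\mathbf r)\,\delta B(0)},\qquad 
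\chi(q)=-8\pi a^2T\,\tilde G_{a\mu}(q),\tag{2}
$$

where the tilde denotes a Fourier transform. A weak potential $V\cos(\mathbf q\cdot\mathbf r)$ changes the contact by $-\chi(q)V\cos(\mathbf q\cdot\mathbf r)$. The uniform contact of Refs. [3,4] determines $\chi(0)=\partial\mathcal C/\partial\mu$.

We assume finite-range interactions and the standard BKT description [6], which consists of three statements.

1. In the normal phase, static correlations of local operators decay exponentially.
2. In the superfluid phase, the long-distance static action is $\frac K2\int(\nabla\varphi)^2$ plus irrelevant terms. Here $\varphi$ is the phase, $K=n_s/T$, and $n_s$ is the superfluid density.
3. Near the transition, the running stiffness $x=\pi K-2$ and the rescaled vortex fugacity $y$ obey the following equations, with initial values smooth in $\mu$ and $a$:

$$
\frac{dx}{d\ln r}=-y^2,\qquad \frac{dy}{d\ln r}=-xy .\tag{3}
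$$

The invariant $\tau=x^2-y^2$ is a smooth function of $\mu$ and $a$ that changes sign at the transition. It controls both the superfluid density and the correlation length $\xi$:

$$
n_s\lambda^2\simeq4+2\sqrt\tau\quad(\tau>0),\qquad 
\xi\sim r_*\,e^{\pi/\sqrt{|\tau|}}\quad(\tau<0).\tag{4}
$$

Here $\lambda=\sqrt{2\pi/T}$ is the thermal wavelength and $r_*$ is a microscopic length. The derivatives of $\tau$ can therefore be read from $n_s$.

***Dispersion of the contact across the transition.*** Our first result is the behaviour of $\chi(q)$ at small $q$ in three regimes. All derivations are in the Supplementary Material.

In the superfluid phase, at any temperature below the transition,

$$
\chi(q)-\chi(0)=a^2T\,(\partial_a\ln n_s)(\partial_\mu\ln n_s)\;q^2\ln\frac1{qr_*}+O(q^2).\tag{5}
$$

In the critical region, let $l=\ln(1/qr_*)\to\infty$ and $\tau\to0$ with $\tau l^2>-\pi^2$ fixed. Then

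$$
\chi(q)-\chi(0)\simeq\frac{a^2T}{72}\,\partial_a\tau\,\partial_\mu\tau\;q^2l^3\,\Phi(\tau l^2),\tag{6}
$$

$$
\Phi(u^2)=\frac{9}{2u^3}\left[u-\coth u+\frac{2u}{\sinh^2u}-\frac{u^2\cosh u}{\sinh^3u}\right].\tag{7}
$$

One has $\Phi(0)=1$, and $u$ is imaginary on the normal side. At the transition the dispersion is thus proportional to $q^2\ln^3(1/qr_*)$.

In the normal phase, for $q\to0$ followed by $\tau\to0^-$,

$$
\frac{\chi(q)-\chi(0)}{q^2}\simeq\frac23a^2T\,(\partial_a\ln\xi)(\partial_\mu\ln\xi)
\simeq\frac{\pi^2}{6}a^2T\,\frac{\partial_a\tau\,\partial_\mu\tau}{|\tau|^{3}} .\tag{8}
$$

The gradient coefficient therefore diverges as a power law. The amplitudes in Eqs. (5), (6) and (8) contain no adjustable constant. The density response $\tilde G_{\mu\mu}$ and the contact autocorrelation $\tilde G_{aa}$ have the same singularities, with the corresponding derivatives.

***The contact in a trap.*** Consider a normal region close to the transition, in which the local correlation length varies little over a distance $\xi$. Keeping the most singular term at second order in gradients, we find

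$$
\mathcal C(\mathbf r)=\mathcal C_{\rm unif}[\mu(\mathbf r)]-\frac23a^2T\,(\partial_a\ln\xi)\,\nabla^2\ln\xi ,\tag{9}
$$

where $\xi$ is evaluated at $\mu(\mathbf r)$. The first term is the uniform contact of Refs. [3,4]. The second is the leading singular correction to the local density approximation, for a trap of any shape.

***A universal jump.*** The divergent terms above are proportional to the change in $\tau$. They cancel for a local dilation of the plane, which leaves $\tau$ fixed, and an exact sum rule remains.

Let $v$ be a smooth finite-range pair potential, $\rho$ the in-plane separation of a pair, and $D=\rho\,\partial_\rho$. The local in-plane pressure of Irving and Kirkwood [7], integrated over the transverse direction, is

$$
\hat\Pi(\mathbf r)=\hat{\mathcal T}(\mathbf r)-\frac12\sum_{i<j}Dv_{ij}\int_0^1\!ds\;\delta\big(\mathbf r-\mathbf r_i-s(\mathbf r_j-\mathbf r_i)\big).\tag{10}
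$$

Here $\hat{\mathcal T}=\frac12\nabla\hat\psi^\dagger\!\cdot\!\nabla\hat\psi-\frac18\nabla^2\hat n$ is the in-plane kinetic energy density. In the two-dimensional zero-range regime, $\hat\Pi$ reduces to $\hat{\mathcal H}+\hat{\mathcal C}/[4(2\pi)^{3/2}a_z]$, where $\hat{\mathcal H}$ is the energy density and $a_z$ the oscillator length of the confinement. This is the local form of Tan's pressure relation used in Ref. [4].

Let $\chi_\Pi(q)$ be the static response of $\hat\Pi$ to a perturbation $-\int\epsilon(\mathbf r)\hat\Pi(\mathbf r)$. At any temperature and coupling,

$$
\lim_{q\to0}\frac{\chi_\Pi(q)-\chi_\Pi(0)}{q^2}=\frac{c\,T}{48\pi}-\frac{I}{192},\qquad 
c=\begin{cases}0&\text{normal},\\ 1&\text{superfluid}.\end{cases}\tag{11}
$$

The term $I=\int n_2\,\rho^2D^2v$ is the integral of the pair density $n_2$ over the relative in-plane position and both transverse coordinates. It involves only pairs within the range of the potential, so it is continuous at the transition, like the contact. The left-hand side of Eq. (11) therefore jumps by exactly $k_{\rm B}T/48\pi$.

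For a small coupling $\tilde g=\sqrt{8\pi}\,a/a_z$, the jump can be written without the energy density. Define

$$
\hat O=\frac{\hat{\mathcal C}}{8\pi a}-\Big(\mu-\frac{\tilde gT}{\pi}\Big)\hat n .
$$

The classical-field limit is $\tilde g\to0$ at fixed $X=(\mu-\mu_c)/\tilde gT$ and fixed $q^2/\tilde gT$, where $\mu_c$ is the critical chemical potential. In this limit the static response of $\hat O$ obeys

$$
\lim_{q\to0}\frac{\chi_O(q)-\chi_O(0)}{q^2}=-\frac{(2-c)\,T}{48\pi}.\tag{12}
$$

This coefficient is constant on each side of the transition and is halved when the gas becomes superfluid.

## Discussion

These results explain why the uniform contact looks featureless. Near the transition, distances of order $\xi$ contribute about $|\tau|^{-3}\xi^{-2}$ to $\int G_{a\mu}\,d^2r$, which is exponentially small. The gradient coefficient involves $\int r^2G_{a\mu}\,d^2r$. The extra factor $\xi^2$ removes the exponential and leaves the power law of Eq. (8).

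For the coupling $\tilde g=0.16$ of Ref. [3], the published classical-field data of Ref. [8] fix the amplitudes (see Methods). In terms of the phase-space density $\mathcal D=n\lambda^2$ and its critical value $\mathcal D_c$, Eq. (8) becomes

$$
\frac{\chi(q)}{\chi(0)}\simeq1-q^2\ell_C^2,\qquad \ell_C\approx\frac{2.3\,\lambda}{(\mathcal D_c-\mathcal D)^{3/2}} .\tag{13}
$$

At the transition, Eq. (6) gives $\chi(q)/\chi(0)\approx1-0.009\,(q\lambda)^2l^3$. These two prefactors are estimates, since their inputs hold at leading order in $\tilde g$.

The effects are small at accessible wave vectors. Equation (13) requires $q\xi\ll1$, and $\xi$ grows much faster than $\ell_C$. At the transition the correction is about 2% for $q\lambda=0.3$ and $l=3$, below the 3–10% uncertainty of the existing data [4]. Our results do not modify the uniform curve of Refs. [3,4]. They are derived from assumptions 1–3, which we do not prove from the microscopic Hamiltonian.

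The tools come from earlier work. Equations (8) and (12) apply the sum rule of Zamolodchikov and Cardy [9,10]. The gradient term behind Eq. (9) is the two-dimensional dilaton action [11]. Coordinate invariance of nonrelativistic gases was developed by Son and Wingate [12]. The closest precedent for Eq. (11) is Jancovici's second-moment sum rule for the classical two-component plasma, also obtained from a curved surface [13]. Algebraic correlations in the dipole phase of that plasma were studied by Alastuey and Cornu [14]. To our knowledge, the singularities (5)–(9) of the contact and the quantum sum rule (11) have not been given before.

## Methods

***Two results from field theory.*** The first is the $c$-theorem [9,10]. In a rotation-invariant two-dimensional Euclidean field theory, let $\Theta$ be the local operator conjugate to the logarithm of the overall length scale. There is a function $c_Z(r)$, equal to the central charge at a fixed point, such that the connected correlation of $\Theta$ obeys

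$$
3\pi\int_{r_1<r<r_2}r^2\langle\Theta(\mathbf r)\Theta(0)\rangle\,d^2r=c_Z(r_1)-c_Z(r_2).\tag{14}
$$

The central charge is 0 in a massive phase, 1 for a free phase field, and 2 for a free complex field.

The second is Polyakov's formula [15]. On a torus with metric $e^{2\sigma}d\mathbf r^2$, area $\mathcal A_\sigma$ and Laplacian $\Delta_\sigma$, the determinant over nonzero modes satisfies

$$
\ln\frac{\det'(-\Delta_\sigma)}{\mathcal A_\sigma}=\ln\frac{\det'(-\Delta_0)}{\mathcal A_0}-\frac1{12\pi}\int(\nabla\sigma)^2 .\tag{15}
$$

***Amplitudes at $\tilde g=0.16$.*** Reference [8] gives $\mu_c=(\tilde gT/\pi)\ln(13.2/\tilde g)$, $\mathcal D_c=\ln(380/\tilde g)$ and $n_s\lambda^2\simeq4(1+\sqrt{1.22X})$. By Eq. (4), $\tau=4.88X$. At the transition,

$$
\partial_\mu\tau=\frac{4.88}{\tilde gT},\qquad a\,\partial_a\tau=-\frac{4.88}{\pi}\Big[\ln\frac{13.2}{\tilde g}-1\Big]=-5.30 .
$$

Table I of Ref. [8] lists the density and $Q=2n^2-\langle|\psi|^4\rangle$ in scaled form. Its entries at $X=-0.0556$ and $X=0.0444$ give $dn/dX=1.32\,T$ and $dQ/dX=3.35\,T^2$. Using $\mathcal C=4\pi a\tilde g\,(2n^2-Q)$ and $n=1.24\,T$, we obtain $\chi(0)=8\pi a\times1.59\,T$ and $\tau=0.59\,(\mathcal D-\mathcal D_c)$. Substitution in Eqs. (6) and (8) gives the numbers in the Discussion.

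## Supplementary Material

### I. The superfluid phase

A slow modulation of $A$ changes the action by $\frac12\int\partial_AK\,\delta A\,(\nabla\varphi)^2$, plus a field-independent term. Terms linear in $\varphi$ are excluded by time reversal. All other operators, including the vortex operator, have scaling dimension larger than 2.

The phase propagator is $-\ln r/2\pi K$, and $\sum_{ij}(\partial_i\partial_j\ln r)^2=2/r^4$. Wick's theorem then gives, at large $r$,

$$
G_{AB}(r)\simeq\frac{\partial_AK\,\partial_BK}{4}\cdot2\cdot\frac{2}{(2\pi K)^2r^4}=\frac{\partial_A\ln K\;\partial_B\ln K}{4\pi^2r^4}.\tag{S1}
$$

For an isotropic function,

$$
\tilde G(q)-\tilde G(0)=-2\pi\int_0^\infty r\,[1-J_0(qr)]\,G(r)\,dr .
$$

Suppose that $r^4G$ varies slowly with $\ln r$. The region $qr\gtrsim1$ then contributes one power of the logarithm less than the region $qr\ll1$, where $1-J_0\simeq q^2r^2/4$. Hence

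$$
\tilde G(q)-\tilde G(0)\simeq-\frac{\pi q^2}{2}\int_{r_*}^{1/q}r^4G(r)\,d\ln r .\tag{S2}
$$

Equations (S1), (S2) and (2) give Eq. (5).

### II. The critical region

To compute $G_{AB}(r)$, we coarse-grain up to the scale $r$. A change of $A$ then acts through the running couplings, and their smallness allows a lowest-order calculation.

The stiffness contributes Eq. (S1), with $\partial_A\ln K\simeq\partial_Ax/2$. For vortices of fugacity $\zeta$, the one-pair term of $W$ at $x=0$ is $\iint\zeta(\mathbf r)\zeta(\mathbf r')|\mathbf r-\mathbf r'|^{-4}$. It contributes $2\,\partial_A\zeta\,\partial_B\zeta/r^4$. The Kosterlitz equation $dK^{-1}/d\ln r=4\pi^3\zeta^2$ agrees with Eq. (3) for $y=4\pi\zeta$. The cross term between stiffness and fugacity is of higher order in $y$. Therefore

$$
G_{AB}(r)\simeq\frac{\partial_Ax\,\partial_Bx+2\,\partial_Ay\,\partial_By}{16\pi^2r^4}.\tag{S3}
$$

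With $L=\ln(r/r_*)$ and $u=\sqrt\tau\,L$, the solution of Eq. (3) is

$$
x=\sqrt\tau\coth u,\qquad y=\frac{\sqrt\tau}{\sinh u}.
$$

It depends on $A$ through $\tau$ and $r_*$. At fixed $u$, derivatives with respect to $\tau$ are $O(L)$, whereas derivatives with respect to $\ln r_*$ are $O(L^{-2})$ and can be dropped. Higher-order terms in Eq. (3) shift $L$ by $O(\ln L)$ and do not affect the limit.

Write $b=\coth u$ and $s=1/\sinh^2u$. Then

$$
(\partial_\tau x)^2+2(\partial_\tau y)^2=\frac{h(u)}{4\tau},\qquad h=(b-us)^2+2s(ub-1)^2 .
$$

Using $b^2=1+s$, $b'=-s$ and $s'=-2bs$, we find

$$
h=1+3s-6ubs+u^2(s^2+2b^2s)=\frac{d}{du}\big[u-b+2us-u^2bs\big].
$$

The bracket behaves as $2u^3/9$ at small $u$. Equation (S2) now gives

$$
\tilde G_{AB}(q)-\tilde G_{AB}(0)\simeq-\frac{\partial_A\tau\,\partial_B\tau}{576\pi}\,q^2l^3\,\Phi(\tau l^2),\tag{S4}
$$

which is Eq. (6). For $\tau<0$ the same calculation applies as long as $|u|<\pi$. The neglected distances $r\sim\xi$ are then suppressed by the exponentially small factor $(q\xi)^{-2}$.

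For $u\gg1$ one has $\Phi\simeq9/2u^2$. Since $\partial_A\ln n_s\simeq\partial_A\tau/4\sqrt\tau$, Eq. (6) then matches Eq. (5).

### III. The normal phase

Exponential decay gives $\tilde G_{AB}(q)=\tilde G_{AB}(0)-q^2M_{AB}/4+O(q^4)$, with $M_{AB}=\int r^2G_{AB}\,d^2r$. Set $\kappa=\sqrt{-\tau}$, and split this integral at $r_1=\sqrt{r_*\xi}$, where $x\simeq0$ and $y\simeq\kappa$.

***Distances below $r_1$.*** Section II applies with $|u|\le\pi/2$. This region contributes $O(\kappa^{-3})$.

***Distances above $r_1$.*** The renormalization trajectory is labelled by $\tau$ and $\xi$. The operator conjugate to $A$ is thus

$$
(\partial_A\ln\xi)\,\Theta+(\partial_A\tau)\,\Lambda ,
$$

where $\Theta$ changes $\ln\xi$ at fixed $\tau$, and $\Lambda$ changes $\tau$ at fixed $\xi$.

With $L'=\ln(\xi/r)$, the couplings are $x=-\kappa\cot\kappa L'$ and $y=\kappa/\sin\kappa L'$. For $1\ll L'\le\pi/2\kappa$, their derivatives with respect to $L'$ are $O(L'^{-2})$, and those with respect to $\tau$ are $O(L')$. Equation (S3) gives

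$$
r^4\langle\Lambda\Lambda\rangle=O(L'^2),\qquad r^4\langle\Theta\Lambda\rangle=O(1/L').
$$

For $r\gtrsim\xi$, the parameter $\tau$ is a small perturbation of the massive theory. The correlations are then of order one in units of $\xi$, and they decay exponentially. The second moments of $\langle\Lambda\Lambda\rangle$ and $\langle\Theta\Lambda\rangle$ are therefore $O(\kappa^{-3})$ and $O(|\ln\kappa|)$.

The second moment of $\langle\Theta\Theta\rangle$ follows from Eq. (14). Inserting Eqs. (3) and (S3) into Eq. (14) gives $dc_Z/d\ln r=-\frac38(y^4+2x^2y^2)$, so that $c_Z=1+\frac38xy^2+\dots$ near the Gaussian theory. Hence $c_Z(r_1)=1+O(\kappa^3)$, while $c_Z(\infty)=0$.

***Result.*** By Eq. (4), $\partial_A\ln\xi\simeq\pi\,\partial_A\tau/2\kappa^3$. Collecting the terms,

$$
M_{AB}=\frac{\partial_A\ln\xi\;\partial_B\ln\xi}{3\pi}+O\big(\kappa^{-3}|\ln\kappa|\big).\tag{S5}
$$

The first term is of order $\kappa^{-6}$ and yields Eq. (8).

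At second order in gradients, $W$ is fixed by the linear response about each uniform state. With $P$ the pressure,

$$
W=\int\Big[\frac PT-\frac18\sum_{A,B}M_{AB}\nabla A\cdot\nabla B\Big]\simeq\int\Big[\frac PT-\frac{(\nabla\ln\xi)^2}{24\pi}\Big].
$$

Taking the functional derivative (1) gives Eq. (9).

### IV. The pressure sum rule

We give the plane a metric $g_{ij}=e^{2\sigma(\mathbf r)}\delta_{ij}$ and compute the coefficient of $\int(\nabla\sigma)^2$ in $W$ in two ways.

***The Hamiltonian on a curved plane.*** We take the one-body operator $\frac12(-\Delta_g+R/4)$, where $R=-2e^{-2\sigma}\nabla^2\sigma$ is the scalar curvature. In the pair potential, we replace $\rho$ by the geodesic distance. The transverse confinement is unchanged. This definition applies to any metric and does not depend on the coordinates.

If a wave function $w$ is normalized with the flat measure, its covariant version is $e^{-\sigma}w$. Integration by parts gives

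$$
\begin{aligned}
\int\Big[|\nabla(e^{-\sigma}w)|^2+\frac R4|w|^2\Big]
&=\int e^{-2\sigma}\Big[|\nabla w|^2+|w|^2\Big(\frac12\nabla^2\sigma-(\nabla\sigma)^2\Big)\Big]\\
&=\int e^{-2\sigma}\Big[|\nabla w|^2-\frac14\nabla^2|w|^2\Big].
\end{aligned}
$$

The kinetic energy is therefore exactly $\int e^{-2\sigma}\hat{\mathcal T}$.

To second order in $\sigma$ and in gradients, the geodesic distance is

$$
\rho\Big[1+\bar\sigma+\frac12\overline{\sigma^2}-\frac{\rho^2}{24}(\partial_\perp\sigma)^2\Big].
$$

The bar averages over the straight segment joining the pair. The last term is the minimum of $\int(\frac12\eta'^2+\eta\,\partial_\perp\sigma)$ over transverse displacements $\eta$ of the path with fixed ends.

The first-order change of the Hamiltonian is thus $-2\int\sigma\hat\Pi$, with $\hat\Pi$ given by Eq. (10). The second-order change of a pair energy is

$$
\Big[\frac12\overline{\sigma^2}-\frac{\rho^2}{24}(\partial_\perp\sigma)^2\Big]Dv+\frac12\bar\sigma^2\,(D^2-D)v .
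$$

We integrate over the centre of the pair, using $\int\bar\sigma^2\simeq\int[\sigma^2-\rho^2(\partial_\parallel\sigma)^2/12]$, and average over its orientation. The gradient part is $-\frac1{48}\rho^2D^2v\int(\nabla\sigma)^2$. Summing over pairs gives $-\frac I{96}\int(\nabla\sigma)^2$.

Second-order perturbation theory for $W$ then shows that the coefficient of $\int(\nabla\sigma)^2$ is

$$
\frac{I}{96T}+\frac2T\lim_{q\to0}\frac{\chi_\Pi(q)-\chi_\Pi(0)}{q^2}.\tag{S6}
$$

***Normal phase.*** Consider a general metric $\delta_{ij}+h_{ij}$. The functional $W-(P/T)\int\sqrt{\det g}$ is coordinate invariant. Its first variation vanishes in the flat plane, where the mean stress is $P\delta_{ij}$. Its quadratic part is therefore unchanged under $h_{ij}\to h_{ij}+q_i\epsilon_j+q_j\epsilon_i$.

In two dimensions, only the component of $h_{ij}$ transverse to $\mathbf q$ in both indices is invariant. The quadratic kernel must be

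$$
F(q)\Big(\delta_{ij}-\frac{q_iq_j}{q^2}\Big)\Big(\delta_{kl}-\frac{q_kq_l}{q^2}\Big).
$$

By assumption 1, this kernel has a Taylor expansion at $\mathbf q=0$. Its $(11,11)$ component is $F(q)\,q_2^4/q^4$. Setting $q_1=0$ shows that $F=F_0+F_2q^2+O(q^4)$. Neither $q_2^4/q^4$ nor $q_2^4/q^2$ is a polynomial, so $F_0=F_2=0$. The coefficient (S6) vanishes.

***Superfluid phase.*** Integrating out short distances produces a local, coordinate-invariant action. Up to two derivatives, it contains the area, the topological term $\int\sqrt{\det g}\,R$, and the phase stiffness. The first two give no $(\nabla\sigma)^2$ term.

The integral over the phase, including its zero mode, is proportional to $[\mathcal A_\sigma/\det'(-\Delta_\sigma)]^{1/2}$. By Eq. (15), it contributes $\frac1{24\pi}\int(\nabla\sigma)^2$ to $W$, independently of $K$. Terms with more derivatives contribute at order $q^4$, up to logarithms. Vortex pairs contribute at order $q^{\,n_s\lambda^2-2}$, which is $o(q^2)$ because $n_s\lambda^2>4$.

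The coefficient (S6) thus equals $c/24\pi$ in both phases. This is Eq. (11).

***Zero-range form.*** In the two-dimensional regime, a constant $\sigma$ maps $\hat H(a_2)$ to $e^{-2\sigma}\hat H(a_2e^{-\sigma})$. Here $a_2\propto a_z\exp(-\sqrt{\pi/2}\,a_z/a)$ is the planar scattering length [16]. It follows that $\hat\Pi=\hat{\mathcal H}+\frac12\,\delta\hat H/\delta\ln a_2$, which is the expression given after Eq. (10).

***Two checks.*** For the ideal quantum gas, with occupation $f(\varepsilon)$ and $\varepsilon=k^2/2$,

$$
\chi_\Pi(q)=-\int\frac{d\varepsilon}{2\pi}\,\varepsilon^2\Big[f'+\frac{q^2}{8}f''+\frac{\varepsilon q^2}{24}f'''\Big]+O(q^4).
$$

Since $\int\varepsilon^2f''=2\int f$ and $\int\varepsilon^3f'''=-6\int f$, the $q^2$ term vanishes, as Eq. (11) requires.

For a classical planar gas at order $n^2$, set $E=e^{-v/T}$. The kinetic, mixed and potential parts of the second moment of the pressure correlation add up to

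$$
n^2\!\int d^2\rho\;\rho^2\Big[T^2(E-1)+\frac{T^2}{3}DE+\frac1{48}E\,(Dv)^2\Big].
$$

We use $E(Dv)^2=T^2D^2E+TE\,D^2v$. Each $D$ acting on $E-1$ gives a factor $-4$ after integration by parts. The terms in $T^2$ cancel, because $1-\frac43+\frac{16}{48}=0$. What remains is $TI/48$, which is $-4T$ times the right-hand side of Eq. (11) with $c=0$, as it should be.

### V. The weak-coupling sum rule

In the classical-field limit, the only length at fixed $X$ is $(\tilde gT)^{-1/2}$ [8]. The expression for $\mu_c$ in Methods gives $\tilde g\,\partial\mu/\partial\tilde g|_X=\mu-\tilde gT/\pi$. Thus $\hat O$ is the operator conjugate to $\ln\tilde g$ at fixed $X$, and $\hat O=\pm T\Theta/2$.

At short distances the theory is a free complex field, with central charge 2. Equation (14) then gives $(2-c)T^2/12\pi$ for the second moment of the $\hat O$ correlation. This is Eq. (12).

The value can be checked at both ends of the fluctuation region, using $\int r^2K_0^2(kr)\,d^2r=2\pi/3k^4$, where $K_0$ is the modified Bessel function.

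- For $X\to-\infty$, the fluctuating part of $\hat O$ is $k^2\delta n/2$, with $k^2=2(2\tilde gn-\mu)$. The density correlation is $(T/\pi)^2K_0^2(kr)$. The second moment is $T^2/6\pi$, corresponding to $c=0$.
- For $X\to+\infty$, it is $\tilde g\,\delta n^2/2$. Here $\delta n$ is Gaussian with covariance $(2nT/\pi)K_0(kr)$ and $k^2=4\tilde gn$. The second moment is $T^2/12\pi$, corresponding to $c=1$.

## References

1. S. Tan, Ann. Phys. **323**, 2971 (2008).
2. Y.-Y. Chen, Y.-Z. Jiang, X.-W. Guan and Q. Zhou, Nat. Commun. **5**, 5140 (2014).
3. Y.-Q. Zou *et al.*, Nat. Commun. **12**, 760 (2021); arXiv:2007.12385.
4. A. Rançon and N. Dupuis, Phys. Rev. Lett. **130**, 263401 (2023); arXiv:2212.06857.
5. Y. Rabahi, I. Balog and A. Rançon, arXiv:2611.30407 (2026).
6. J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974); D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
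7. J. H. Irving and J. G. Kirkwood, J. Chem. Phys. **18**, 817 (1950).
8. N. Prokof'ev and B. Svistunov, Phys. Rev. A **66**, 043608 (2002).
9. A. B. Zamolodchikov, JETP Lett. **43**, 730 (1986).
10. J. L. Cardy, Phys. Rev. Lett. **60**, 2709 (1988).
11. Z. Komargodski, J. High Energy Phys. **07** (2012) 069.
12. D. T. Son and M. Wingate, Ann. Phys. **321**, 197 (2006).
13. B. Jancovici, J. Stat. Phys. **100**, 201 (2000); arXiv:cond-mat/9907365.
14. A. Alastuey and F. Cornu, J. Stat. Phys. **66**, 165 (1992).
15. A. M. Polyakov, Phys. Lett. B **103**, 207 (1981); B. Osgood, R. Phillips and P. Sarnak, J. Funct. Anal. **80**, 148 (1988).
16. D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).
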